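\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Tj}{Tj}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{eg}{Example}[section]
\numberwithin{equation}{section}

\title{Ampleness thresholds for the universal polynomials of singular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Curves with prescribed singularities in a sufficiently ample linear system
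$|L|$ on a surface are counted by a universal polynomial. We show that much
less ampleness is needed than the codimension $c$ of the singularities
suggests. For topological types with infinitely near multiplicities $m_p$, it
suffices that $L$ be $\sum\lfloor (m_p+1)^2/4\rfloor$-very ample. This is
$c/2$ up to terms linear in the $m_p$, and no collection of singularities
admits a bound below $(c-1)/2$. For the $d$-th power of a very ample bundle we
obtain a bound linear in the multiplicities. For ordinary multiple points it
reads $d>\sum(m_i-1)$, and it is optimal up to one.
\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a line bundle on a smooth connected complex projective surface $S$.
It is \emph{$k$-very ample} if $H^0(L)$ surjects onto $L/IL$ for every ideal
$I$ of colength $k+1$. It is \emph{$k$-jet ample} if the same holds for every
product $I$ of $k+1$ maximal ideals, repetitions allowed. G\"ottsche \cite{Go}
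predicted that $r$-nodal curves in $|L|$ are counted by a universal polynomial
when $L$ is ample enough. This was proved by Tzeng \cite{Tz} and by Kool,
Shende and Thomas \cite{KST}, who need only $r$-very ampleness. For plane
curves of degree $d$, Kleiman and Shende \cite{KS} need only $d\ge r/2+1$.

Now let $\ua=(\alpha_1,\dots,\alpha_l)$ be a collection of isolated analytic or
topological singularity types, of total codimension $c=c(\ua)$. Li and Tzeng
\cite{LT} proved that there is a polynomial $T_{\ua}$ such that a general
$\PP^c\subset|L|$ contains exactly $T_{\ua}(L^2,LK,K^2,c_2(S))$ curves of type
$\ua$, provided $L$ is $(N(\ua)+2)$-very ample. Here $N(\ua)>c$ is the length
of a scheme determining the singularities. Rennemo \cite{Re} proved
universality independently, and in all dimensions; see \cite{Ka,Oh} for the
related Thom polynomials. For plane curves with one singular point, Kerner
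\cite{Ke} gave a range of validity in terms of the order of determinacy, and
suggested the range $c<2d-1$.

We say that $T_{\ua}$ is \emph{enumerative} for $L$ if the conclusion of the
Li--Tzeng theorem holds, and we ask how ample $L$ must be for this. We always
assume $\dim|L|\ge c$. We also assume that two entries of $\ua$ are either
equal or have no germ in common, since otherwise one should count curves with
labelled singular points. This is automatic if all entries are analytic or all
are topological.

For a topological type $\beta$, let $m_p$ be its multiplicities at the points
blown up in its minimal embedded resolution. For an analytic type with order of
determinacy $k(\beta)$, take a single point of weight $m_p=k(\beta)+1$. Let
$j(\beta)$ be the least $j$ such that $\fm^j$ lies in the ideal of this
weighted cluster. Put
\[
v(\beta)=\sum_p\Big\lfloor\frac{(m_p+1)^2}{4}\Big\rfloor,\qquad
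e(\beta)=\min\Big\{j(\beta)-1,\ \epsilon+\sum_p(m_p-1)\Big\},
\]
where $\epsilon=1$ if some $m_p$ equals $1$, and $\epsilon=0$ otherwise. We
extend $v,j,e$ additively to collections.

\begin{theo}\label{main}
Write $\ua=\ua'\cup\ua''$ in any way such that $\ua'$, which may be empty,
consists of analytic types. Then $T_{\ua}$ is enumerative for $L$ under each of
the following conditions:
\begin{enumerate}
\item $L$ is $(c(\ua')+v(\ua''))$-very ample;
\item $L$ is $(c(\ua')+j(\ua''))$-jet ample;
\item $L=H^d$ with $H$ very ample and $d\ge e(\ua)+1$;
\item $S=\PP^2$, $L=\cO(d)$ and $d\ge c(\ua')/2+e(\ua'')+1$.
\end{enumerate}
\end{theo}

If the analytic and ADE entries are put in $\ua'$, then (1) and (4) never ask
for more than $c$-very ampleness and $d\ge c/2+1$ (Lemma~\ref{compare}).
Usually they ask for much less. For instance, ten ordinary points of
multiplicity $10$ have $c=530$. Their polynomial is enumerative as soon as $L$
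is $300$-very ample, or $100$-jet ample, or $L=H^d$ with $d\ge91$.

These conditions are close to the best possible.

\begin{theo}\label{sharp}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] For every $\ua$ with $k<(c-1)/2$, there is a surface with a $k$-very
ample line bundle for which $T_{\ua}$ is not enumerative.
\item[(b)] If $\ua$ consists of $l$ ordinary multiple points, the same holds
for $k\le v(\ua)-2l-2$.
\item[(c)] Suppose that each entry of $\ua$ is a topological type whose cluster
lies on a smooth curve, and that $e(\ua)\ge2$. Then $T_{\ua}$ is not
enumerative for $H^{e(\ua)-1}$, for some very ample $H$ on the Hirzebruch
surface $\mathbb F_2$.
\end{enumerate}
\end{theo}

Thus for topological types the least sufficient order of very ampleness lies
between $(c-1)/2$ and $v(\ua)\le c/2+\sum m_p$, while $c$ is quadratic in the
$m_p$. The types in (c) include all ordinary multiple points and all
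$A_{2n-1}$, and for them the threshold in (3) is $e(\ua)$ or $e(\ua)+1$. The
second value occurs: a tacnode has $e=2$, and its plane polynomial
$50d^2-192d+168$ \cite{Ka} is negative at $d=2$. We do not find the exact
threshold for every type. For many cusps, for example, our two bounds on very
ampleness differ by a factor of about two.

The proof of Theorem~\ref{main} has three steps.
\begin{enumerate}
\item As in \cite{Go,LT,Re}, the polynomial counts the curves containing a
scheme from a certain compact family. It is enumerative unless some unwanted
curves containing such a scheme move in codimension at most $c$, or the
intersection is not transverse.
\item In the spirit of \cite{KST}, we bound the tangent space of an unwanted
family. We do so by taking limits of tangent spaces to level sets, as in Thom's
$a_f$ condition. This produces a linear relation on $H^0(L)$ supported on the
singular scheme of a curve.
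\item One relation needs only a part of that scheme. For an ordinary $m$-fold
point this part has length about $m^2/4$ rather than $m^2/2$, a fact due to
Langer \cite{La}. We express such bounds through products of ideals, so that
they survive all collisions of the singular points.
\end{enumerate}
Section~\ref{s2} contains the first two steps. Theorems~\ref{main} and
\ref{sharp} are proved in Sections~\ref{s3} and \ref{s4}.

\section{The cycle $d_{\ua}(S,L)$ and its obstructions}\label{s2}

We first recall the ideals attached to a singularity type. We write $\deg I$
for the colength of an ideal. The Tjurina ideal $\Tj(f)$ is generated locally
by $f$ and its partial derivatives.

Let $\pi$ be the blow-up of a cluster of infinitely near points, and let $E_p$
be the total transforms of the exceptional curves. For weights $a_p\ge0$ put
$I(a)=\pi_*\cO(-\sum a_pE_p)$. Then
\begin{equation}\label{cl}
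I(a)I(a')\subset I(a+a'),\qquad \deg I(a)\le\sum\binom{a_p+1}{2}.
\end{equation}
To each type $\beta$ we attach a smooth irreducible variety $Y_\beta$ with a
flat family of ideals $I_y$ on $S$, such that
$\deg I_y-\dim Y_\beta=c(\beta)$.

If $\beta$ is topological, $Y_\beta$ parametrizes the ordered clusters with the
minimal Enriques diagram of $\beta$, and $I_y=I(m)$; see
\cite[\S\S2, 3, 5]{KP}. Here $\deg I_y=\sum\binom{m_p+1}2$ and
$\dim Y_\beta=\sum t_p$, where $t_p$ is $2$ for the origin, $1$ for the other
free points and $0$ for satellites. Every leaf of weight one is a satellite.
A germ $f\in I_y$ defines a section $\tilde f$ of $\cO(-\sum m_pE_p)$. We call
$f$ \emph{sharp} if the divisor of $\tilde f$ meets the reduced exceptional
divisor transversally and away from its nodes.

If $\beta$ is analytic and $k=k(\beta)$, then $Y_\beta$ is the locus in the
Hilbert scheme of the ideals $(f)+\fm^{k+1}$ with $f$ of type $\beta$
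\cite[\S2]{LT}. We call $f\in I_y$ \emph{sharp} if it lies outside
$I_y^+=\fm I_y+\fm^{k+1}$, an ideal of colength $\deg I_y+1$.

In both cases a general element of $I_y$ is sharp. The sharp elements are
exactly the germs of type $\beta$ whose cluster, respectively ideal, is $y$
\cite{Ca,GLS}. We write $\overline Y_\beta$ for the closure of $Y_\beta$ in the
variety of all ordered clusters, respectively in the Hilbert scheme.

\begin{eg}
An ordinary $m$-fold point has $c=\binom{m+1}2-2$,
$v=\lfloor(m+1)^2/4\rfloor$, $j=m$ and $e=m-1$. The topological type $A_n$ has
$c=n$ and $e=\lfloor n/2\rfloor+1$. For $m\ge4$, the analytic type of
$x_1^m-x_2^m$ has $c=(m-1)^2$ and $e\le 2m-4$.
\end{eg}

\begin{lemm}\label{factor}
The ideal $I(m)\subset I_y$ contains a product $AA'$ with
$\deg A+\deg A'\le v(\beta)$. It also contains a product $J^2\fm^a$ with
$J\ne\cO$ and $\deg J+a=e(\beta)$.
\end{lemm}
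\begin{proof}
For the first claim, apply \eqref{cl} to the weights $\lceil m_p/2\rceil$ and
$\lfloor m_p/2\rfloor$.

For the second it suffices to have $\deg J+a\le e(\beta)$. If $e=j-1$, take
$J=\fm$. Otherwise let $J$ be the ideal with weight one at each multiple point
($m_p\ge2$) and weight zero elsewhere. Elements of $\fm$ vanish on all
exceptional curves, so $\fm$ lies in the ideal with weight one at any single
point. By \eqref{cl}, it remains to see that $\fm$ lies in the ideal with
weight one at all the simple points ($m_p=1$).

This holds because each simple point $q$ is proximate to a multiple point.
Indeed, suppose that its predecessor $q'$ is simple. Then the curve is smooth
at $q$ and transverse to the exceptional curve of $q'$. Since $q$ is blown up,
it is proximate to a second point $p$, and $m_p\ge m_{q'}+m_q=2$.
\end{proof}

\begin{lemm}\label{compare}
A topological type satisfies $v\le c/2+\sum m_p$. If it is not of type ADE,
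then also $v\le c$ and $2e\le c$.
\end{lemm}
\begin{proof}
From $c=\sum\big(\binom{m_p+1}2-t_p\big)$ we get
\[
2v-c=\sum\big(\lceil m_p/2\rceil+t_p\big),\qquad
c-v=\sum\big(\lfloor m_p^2/4\rfloor-t_p\big).
\]
The first formula gives the first claim. A non-ADE type has multiplicity
$m\ge4$, or has $m=3$ and a second triple point. The negative terms of the
second sum equal $-1$ and come from free simple points. These lie on distinct
singular branches, so there are at most $\lfloor m/2\rfloor$ of them. They are
compensated by the origin if $m\ge4$, and by the second triple point if $m=3$.
Finally, if $\epsilon=1$ there is a simple satellite. Hence
$c-2e\ge\sum\binom{m_p-1}2-1-\epsilon\ge0$.
\end{proof}

\begin{defn}
A \emph{distribution} is a linear form $\lambda$ on $H^0(L/IL)$, for some ideal
$I$ of finite colength. Functions act by $(g\lambda)(s)=\lambda(gs)$. The
\emph{rank} of $\lambda$ is $\dim\cO\lambda$, which is the colength of its
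annihilator.
\end{defn}

If $L$ is $k$-very ample, no nonzero distribution of rank at most $k+1$
vanishes on $H^0(L)$. For powers of $\fm$, the next bound is that of \cite{La};
compare also \cite{BR}.

\begin{lemm}\label{rank}
If $AA'\lambda=0$, then $\lambda$ has rank at most $\deg A+\deg A'$.
\end{lemm}
\begin{proof}
The quotient $\cO\lambda/A\lambda$ has dimension at most $\deg A$. The space
$A\lambda$ is killed by $A'$, so it has dimension at most $\deg A'$.
\end{proof}

Fix a splitting $\ua=\ua'\cup\ua''$ as in Theorem~\ref{main}, and write
$c'=c(\ua')$, $v''=v(\ua'')$ and so on. Let $Y^0\subset\prod Y_{\alpha_i}$ be
the open set where the origins $p_i$ are distinct. For $y\in Y^0$ put
$I_y=\prod I_{y_i}$, let $N$ be its colength, and let $I''_y$ be the product
over $\ua''$ only. Let $Y$ be the closure of the graph of
$y\mapsto(I_y,I''_y)$ in the product of $\prod\overline Y_{\alpha_i}$ with two
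Hilbert schemes. It is projective of dimension $N-c$ and carries the vector
bundle $\cE$ with fibres $H^0(L/I_yL)$. Define
\[
d_{\ua}(S,L)=\int_Yc_{N-c}(\cE),\qquad
\Sigma=\{(y,f)\in Y\times H^0(L): f\in I_yL\},
\]
where $\Sigma$ is the zero scheme of the natural section of $\cE$.

\begin{defn}
A pair $(y,f)\in\Sigma$ is \emph{good} if $y\in Y^0$, the section $f$ is sharp
at every $p_i$, and $f$ has no other singular point. It is \emph{obstructed} if
some nonzero distribution $\lambda$ vanishes on $H^0(L)$ and satisfies:
\begin{enumerate}
\item[(O1)] $\Tj(f)\lambda=0$;
\item[(O2)] $\lambda$ has rank at most $c'+v''+1$;
\item[(O3)] $\fm_qQI''_y\lambda=0$ for some point $q$ and some ideal $Q$ of
colength $c'$.
\end{enumerate}
\end{defn}

A curve of type $\ua$ gives exactly $w$ good pairs. The number $w$ of orderings
depends only on $\ua$.

Coordinate changes will be used as follows. Given $y\in Y$, let $U$ be a union
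of disjoint coordinate balls around the points $p_i$, with $L$ trivialized on
$U$. Let $\cG$ be the manifold of pairs $(u,\phi)$ near $(1,\mathrm{id})$,
where the function $u$ and the map $\phi$ are polynomial of bounded but large
degree on each ball. It acts on functions by $f\mapsto u\cdot f\circ\phi$, and
compatibly on a neighbourhood of $y$ in $Y$.

\begin{lemm}\label{dim}
Let $(y,f)\in\Sigma$. Suppose that no nonzero distribution killed by
$I_y+\Tj(f)$ vanishes on $H^0(L)$. Then $\Sigma$ has dimension $h^0(L)-c$ at
$(y,f)$, and it is smooth there if $y\in Y^0$.
\end{lemm}
\begin{proof}
Consider the equation $u\cdot g\circ\phi\in I_{y'}$ on
$\cG\times H^0(L)\times Y$, near $(1,\mathrm{id},f,y)$. By hypothesis, its
derivative in $(u,\phi,g)$ maps onto $\cO/I_y$. So the solution space is smooth
over $Y$, of relative dimension $\dim\cG+h^0(L)-N$. Moving $y'$ by $\phi$
identifies it locally with $\cG\times\Sigma$.
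\end{proof}

\begin{prop}\label{key}
Let $B$ be an irreducible component of $\Sigma$ whose image in $H^0(L)$ has
codimension at most $c$ and whose general point is not good. Then the
obstructed pairs contain a nonempty classically open subset of $B$.
\end{prop}
\begin{proof}
Throughout the proof we freely replace parameter spaces by nonempty open
subsets.

\emph{Step 1: deforming the pairs.} Let $\widetilde Y\to Y$ be a resolution
which is an isomorphism over $Y^0$. Replace $B$ by a smooth subvariety of
$\widetilde Y\times H^0(L)$ dominating it. Choose an effective divisor $D$
missing the $p_i$ such that $L(D)$ is $N$-very ample. The pairs $(y,g)$ with
$y\in\widetilde Y$ and $g\in H^0(I_yL(D))$ form a smooth variety containing
$B$. On a dense Zariski open subset of it, $y\in Y^0$ and $g$ is sharp.

Translate $B$ in a general direction in local coordinates. This gives a
holomorphic family $(y(t,b),f(t,b))$ which is the pair $b\in B$ at $t=0$. For
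$t\ne0$ we have $y\in Y^0$, and $f$ is sharp at each $p_i$. We regard $f$ as a
function on $U$.

The derivatives $\partial_bf(0,b)$ span a subspace of codimension at most $c$
in $H^0(L)$. It therefore suffices to find, for all $b$ in an open set, a space
of distributions of dimension at least $c+1$ which satisfy (O1)--(O3) and
vanish on these derivatives.

For the constructions inside $U$ we let $\cG$ act on the family and include
$(u,\phi)$ among the parameters $b$. The distributions obtained are afterwards
carried back by $(u,\phi)^{-1}$. Fix $M\gg0$, and take $\cG$ of degree at least
$lM$. By polynomial interpolation, the enlarged family has this property:
\begin{enumerate}
\item[($*$)] For every first order differential operator $\xi$ on $U$, the
function $\xi f$ is congruent modulo $\prod\fm_{p_i}^M$ to a linear combination
of the $\partial_bf$, with coefficients holomorphic in $t$.
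\end{enumerate}
In particular, (O1) is automatic for the distributions constructed below at the
points $p_i(0,b)$.

\emph{Step 2: a space of dimension $c$.} Let $t\ne0$. For $\alpha_i\in\ua'$ the
analytic type at $p_i$ is constant, so every derivative of $f$ in the
parameters lies in the Tjurina ideal $Q_i$ at $p_i$. Put $Q=\prod Q_i$, an
ideal of colength $c'$. For $\alpha_i\in\ua''$, differentiating the condition
$f\in I_{y_i}$ shows that the class of $\partial_bf$ modulo $I_{y_i}$ is a
linear function of $\partial_by_i\in TY_{\alpha_i}$.

Hence the distributions killed by $QI''_y$ and vanishing on all $\partial_bf$
form a space of dimension at least $c'+c''=c$. As the $p_i$ are distinct,
Lemma~\ref{factor} gives $QI''_y\supset AA'$ with
$\deg A+\deg A'\le c'+v''$.

Fix $b$, and let $t\to0$ along a sequence on which these ideals and spaces
converge. A limit of products of ideals contains the product of the limits. So,
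by Lemma~\ref{rank}, the limit space $\Lambda$ consists of distributions of
rank at most $c'+v''$. They are killed by $Q_0I''_{y(0,b)}$, where
$Q_0=\lim Q$, and they vanish on the $\partial_bf(0,b)$.

\emph{Step 3: one more dimension.} We may assume that one of the following
cases holds for all $b$.

\emph{Case 1: $f(0,b)$ has a singular point $q$ other than the $p_i$.} On the
original parameter space we may choose $q$ holomorphically in $b$.
Differentiating $f(q)=0$ gives $(\partial_bf)(q)=0$. We add evaluation at $q$
to $\Lambda$.

\emph{Case 2: at $t=0$, two of the points $p_i$ of $\ua''$ coincide, or
$y_i\notin Y_{\alpha_i}$ for some $\alpha_i\in\ua''$.} These conditions define
a closed subset of $\prod_{\ua''}\overline Y_{\alpha_i}$. Choose a local
function $h$ vanishing on it but not on the whole family. Near a general $b$,
the function $h$ is $t^n$ times a unit, with $n>0$. After a change of the
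coordinate $t$ we have $h=t^n$. For $t\ne0$ the vectors $\partial_by$ then lie
in the hyperplane $dh=0$, so Step~2 yields one more dimension.

\emph{Case 3: Case 2 fails, but $f(0,b)$ is not sharp at $p_i$ for some
$\alpha_i\in\ua''$.} We define a function $h$ vanishing exactly for $t=0$, and
an ideal $K\subset I_{y_i}$.

If $\alpha_i$ is analytic, let $K=I^+_{y_i}$, and let $h$ be the class of $f$
in a trivialization of the line $I_{y_i}/K$.

If $\alpha_i$ is topological, use a coordinate $z$ on an exceptional curve and
a trivialization of $\cO(-\sum m_pE_p)$, both holomorphic in $y_i$. Put
$h=\tilde f(z(t,b))$, with $z(t,b)$ chosen as follows.
\begin{itemize}
\item If $\tilde f(0,b)$ vanishes at a node of the exceptional divisor, take
that node, placed at $z=0$.
\item If it vanishes on a whole component, take a general constant $z$ on it.
\item Otherwise its restriction to some component has a multiple root. Take a
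critical point of $z\mapsto\tilde f(z)$ tending to this root. It is holomorphic
in $(t,b)$ after a substitution $t\mapsto t^n$.
\end{itemize}
Let $K=\{g\in I_{y_i}:\tilde g(z(t,b))=0\}$. This is the ideal of the cluster
with one extra point of weight one.

For $t\neq0$ we have $\deg K=\deg I_{y_i}+1$ and $K\supset\fm I_{y_i}$. By
\eqref{cl}, $K$ contains a product of two ideals of total colength at most
$v(\alpha_i)+1$. As in Case~2 we arrange $\partial_bh=0$. This equation does
not involve $\partial_bz$, because $z$ is constant or critical. So the class of
$\partial_bf$ modulo $K$ is a linear function of $\partial_by_i$. Step~2 with
$K$ in place of $I_{y_i}$ gives the required space.

\emph{Case 4: none of the above.} Then $f(0,b)$ has the types $\ua''$ at
distinct points. By semicontinuity of the Milnor number, no point of $\ua'$
tends to one of them. If $f(0,b)$ has type $\alpha_i\in\ua'$ at $p_i$, then
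comparing colengths shows that $y_i\in Y_{\alpha_i}$ and that $f$ is sharp
there. Since the pair is not good, either two points of $\ua'$ collide, or the
type at one of them changes at $t=0$.

We shall find an ideal $Q^+\subset Q_0$ of colength $c'+1$ which contains the
$\partial_bf(0,b)$. Replacing the part of $\Lambda$ dual to $\cO/Q_0$ by the
dual of $\cO/Q^+$ then finishes the proof.

Put $R=\prod_{\ua'}\fm_{p_i}^M$. We measure elements of $Q/R$, and linear forms
on it, by a Hermitian metric on the tautological bundle of the Hilbert scheme.
It suffices to find an index $i$ and linear forms $\theta=\theta_t$ on $Q/R$
such that, as $t\to0$:
\begin{enumerate}
\item[(i)] $\theta$ is unbounded, but the numbers $\theta(\partial_bf)$ are
bounded;
\item[(ii)] for each $a\in\cO(U)$, the form
$g\mapsto\theta(ag)-a(p_i)\theta(g)$ is bounded.
\end{enumerate}
Indeed, take a limit of $\theta/\|\theta\|$ along a sequence with
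$\|\theta\|\to\infty$. Its kernel is an ideal by (ii), and it contains the
$\partial_bf(0,b)$ by (i).

For $g\in Q$ there is a unique vector $\nu_i(g)\in\CC^2$ such that, at $p_i$,
\[
\omega_i(g):=g+\nu_i(g)\cdot\nabla f\ \in\ (f)+\fm\,(f_{x_1},f_{x_2}).
\]
It is unique because a vector field tangent to a reduced curve vanishes at its
singular points. We have $\nu_i(ag)=a(p_i)\nu_i(g)$. The $k(\alpha_i)$-jet
$\gamma$ of $f$ at $p_i$ moves in one orbit $O$ of the contact group $\cK$ of
jets. The tangent space to $O$ is the image of the ideal just displayed
\cite[I.2]{GLS}. So, for $\partial=\partial_t$ or $\partial_b$, we have
$\nu_i(\partial f)=\partial p_i$, and $\partial\gamma$ is the jet of
$\omega_i(\partial f)$.

If a component of some $\nu_i$ is unbounded, it serves as $\theta$. Assume from
now on that all the $\nu_i$ are bounded. We shall choose $\theta$ with
$\theta(\partial f)=\partial\log h$, where $h$ is $t^n$ times a unit and $n>0$.
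Then (i) holds, because $\theta(\partial_tf)$ is unbounded.

Suppose that $p_i$ and $p_{i'}$ collide. Let $h$ be a coordinate of
$p_i-p_{i'}$ of lowest order in $t$, say the first, and put
$\theta=(\nu_i^1-\nu_{i'}^1)/h$. The form in (ii) is
$\frac{a(p_i)-a(p_{i'})}h\,\nu^1_{i'}$, which is bounded.

Suppose finally that $\gamma(0,b)\notin O$. Let $\cK_1\subset\cK$ be the
unipotent normal subgroup given by $u(0)=1$ and $d\phi(0)=\mathrm{id}$. The
homogeneous space $O/\cK_1$ is quasi-projective; let $X$ be a projective
closure. The map to $X$ induced by $\gamma$ is meromorphic, hence holomorphic
near $(0,b)$ for general $b$.

Its value at $t=0$ lies on the boundary of $X$. Otherwise we could lift it
locally to $\cK$, and so translate the family $\gamma$ holomorphically into a
single $\cK_1$-orbit for $t\ne0$. Orbits of unipotent groups on affine
varieties are closed (Kostant--Rosenlicht), so $\gamma(0,b)$ would lie in $O$.

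Choose a local function $h$ on $X$ vanishing on the boundary but not on the
family, and put $\theta=d\log h\circ\omega_i$. Write $a_0=a-a(p_i)$. Then
$\omega_i(a_0g)=a_0\omega_i(g)-a_0\,\nu_i(g)\cdot\nabla f$, and the first term
is tangent to the $\cK_1$-orbit. Hence
\[
\theta(a_0g)=-\nu_i^1(g)\,\theta(a_0f_{x_1})-\nu_i^2(g)\,\theta(a_0f_{x_2}).
\]
The numbers $\theta(a_0f_{x_s})$ are bounded by ($*$) and (i). This proves
(ii).
\end{proof}

\begin{prop}\label{crit}
For every $L$ we have $d_{\ua}(S,L)=w\,T_{\ua}(L^2,LK,K^2,c_2(S))$. Suppose
that unobstructed pairs are classically dense in every component of $\Sigma$
whose image in $H^0(L)$ has codimension at most $c$. Then $T_{\ua}$ is
enumerative for $L$.
\end{prop}
\begin{proof}
Assume the density hypothesis, and let $B$ be such a component. By
Proposition~\ref{key} its general point is good. At a good pair, a distribution
killed by $I_y+\Tj(f)$ satisfies (O1)--(O3), by Lemmas~\ref{factor} and
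\ref{rank}. So Lemma~\ref{dim} shows that $\Sigma$ is smooth of dimension
$h^0(L)-c$ at the general point of $B$.

By Kleiman's transversality theorem, the pairs over a general $\PP^c\subset|L|$
therefore form a finite reduced scheme, and all of them are good. This is the
zero scheme of a section of $\cE\boxtimes\cO(1)$ on $Y\times\PP^c$. Hence
$\PP^c$ contains $d_{\ua}(S,L)/w$ curves of type $\ua$.

Now let $L$ be arbitrary and $H$ ample. For $n\gg0$ the bundle $L\otimes H^n$
has no obstructed pairs, by (O2). The count just obtained and the Li--Tzeng
theorem give $d_{\ua}=wT_{\ua}$ for this bundle. By Grothendieck--Riemann--Roch
on a resolution of $Y$, the number $d_{\ua}(S,L\otimes H^n)$ is a polynomial in
$n$. So the equality holds at $n=0$ too.
\end{proof}

\section{Main results}\label{s3}

We now verify the hypothesis of Proposition~\ref{crit} in the four situations
of Theorem~\ref{main}. Taking limits from $Y^0$ shows that, for every $y\in Y$,
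the ideal $I''_y$ contains a product of $j''$ maximal ideals. In the same way,
Lemma~\ref{factor} gives
\begin{equation}\label{lim}
I''_y\supset J^2\fa,\qquad r+a=e'',
\end{equation}
where $r=\deg J$ and $\fa$ is a product of $a$ maximal ideals. Here $r>0$
unless $\ua''$ is empty.

\begin{proof}[Proof of Theorem~\ref{main}(1) and (2)]
There are no obstructed pairs. In case (1) this follows from (O2). In case (2)
it follows from (O3), since $\fm_qQI''_y$ contains a product of $1+c'+j''$
maximal ideals.
\end{proof}

For the other two parts we need some facts about the plane. Put
$P_n=H^0(\PP^2,\cO(n))$. Call an ideal $I$ of finite colength
\emph{$n$-spanned} if $P_n$ surjects onto $\cO/\fm_qI$ for every point $q$.
Equivalently, $P_n$ surjects onto $\cO/I$ and $I(n)$ is globally generated. We
use \cite[Lemma 34]{BGI}: a scheme of length at most $2n+1$ imposes independent
conditions on $P_n$, unless it meets some line in length at least $n+2$.

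\begin{lemm}\label{plane}
Let $J$ and $\fa$ be ideals on $\PP^2$ as in \eqref{lim}, let $\deg Q=c'$, and
let $d\ge c'/2+e''+1$. Then $QJ^2\fa\supset FG$, where $F$ is a product of
$u\le2$ linear forms and $G$ is $(d-u)$-spanned. If $c'=0$, then $u\le1$. Every
distribution $\lambda$ which is killed by $\fm_qQJ^2\fa$ and vanishes on $P_d$
satisfies $F\lambda=0$.
\end{lemm}
\begin{proof}
First, if $I$ is $n$-spanned and $I'$ is $n'$-spanned, then $II'$ is
$(n+n')$-spanned. Indeed, let $\lambda$ be killed by $\fm_qII'$ and vanish on
$P_{n+n'}$. For $g\in H^0(I'(n'))$, the distribution $g\lambda$ is killed by
$\fm_qI$ and vanishes on $P_n$, so it is zero. Thus $I'\lambda=0$, and
$\lambda=0$.

Second, suppose that $\deg I\le2n$ and that $I$ meets every line in length at
most $n$. Then $I$ is $n$-spanned. Indeed, a distribution killed by $\fm_qI$ is
killed by a subideal of $I$ of colength at most $\deg I+1$, and \cite{BGI}
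applies to that subideal. In particular every $I$ is $(\deg I)$-spanned.

Let $s$ be the largest length in which $J$ meets a line, attained on $\ell$. If
$s\le\lceil r/2\rceil$, then $J^2$ is $(r+1)$-spanned. Otherwise $J$ is
$s$-spanned and $(J:\ell)$ has colength $r-s$. In that case
$J^2\supset\ell\cdot(J:\ell)J$, and $(J:\ell)J$ is $r$-spanned. Likewise,
either $Q$ is $\lceil c'/2\rceil$-spanned, or $Q\supset\ell'\cdot(Q:\ell')$ for
a line $\ell'$ with $\deg(Q:\ell')<\lceil c'/2\rceil$. Multiplying these with
the $a$-spanned ideal $\fa$ gives $F$ and $G$. Finally, $F\lambda$ is killed by
$\fm_qG$ and vanishes on $P_{d-u}$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Take $\ua'$ empty. A component of $\Sigma$ contains the whole space $H^0(I_yL)$
over a general point $y$ of its image in $Y$. So it suffices to prove the
following for every $y\in Y$ and general $f\in H^0(I_yL)$.
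\begin{enumerate}
\item[($**$)] Let $I=I_y+\Tj(f)$, and let $q$ be any point. A distribution
$\lambda$ which is killed by $\fm_qI$ and vanishes on $H^0(L)$ is zero.
\end{enumerate}
A general net in $|H|$ defines a morphism $\pi:S\to\PP^2$ which is \'etale and
injective on the support of $I_y$. We use it to regard $I_y$ and $I$ as ideals
on $\PP^2$, and we take $F$ and $G$ from Lemma~\ref{plane}. The distribution
$\mu=\pi_*\lambda$ vanishes on $P_d$ and is killed by $\fm_{\pi(q)}I$. Hence
$F\mu=0$.

If $F=1$, then $\mu=0$. Otherwise $F=\ell$ is linear. Choose $g\in H^0(G(d-1))$
not divisible by $\ell$. For $f=\pi^*(\ell g)$ we have $g\in I+(\ell)$, so $I$
meets $\ell$ in length at most $d-1$. By semicontinuity the same holds for
general $f$. Then $\mu$ lives on a subscheme of $\ell$ of length at most $d$,
and again $\mu=0$.

Now $\lambda$ is the sum of a distribution on the support of $I_y$ and a
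multiple of evaluation at $q$. The map $\pi_*$ is injective on distributions of
the first kind. So $\mu=0$ forces $\lambda$ to be a combination of two
evaluations. As $L$ is very ample, $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(4)]
Let $(y,f)$ be obstructed by $\lambda$. Lemma~\ref{plane} gives $F\lambda=0$.
So $\lambda$, or its product with one factor of $F$, is a nonzero distribution
which vanishes on $P_{d-1}$ and is killed by $\Tj(f)$ and by a linear form
$\ell$. Thus $f$ and its derivatives vanish on a subscheme of $\ell$ of length
at least $d+1$, and $\ell^2$ divides $f$.

It remains to show that the forms which have a double line and lie in some
$I''_y$ have codimension greater than $c$. If $\ua''$ is empty, this
codimension is $2d-1>c$.

Otherwise put $d_0=e''+1$. Let $Y''$ and $\Sigma_0$ be the spaces $Y$ and
$\Sigma$ for the collection $\ua''$ and the bundle $\cO(d_0)$. By ($**$) and
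Lemma~\ref{dim}, $\dim\Sigma_0=\dim P_{d_0}-c''$. Put
\[
\Delta_n=\{(y,\ell,f)\in Y''\times\check\PP^2\times P_n:
f\in I_y,\ \ell^2\mid f\}.
\]
We claim that $\dim\Delta_{d_0}<\dim\Sigma_0$. By Lemma~\ref{plane} and
Bertini's theorem, each fibre of $\Sigma_0\to Y''$ contains a reduced form
$Fg$. So the nonreduced forms are nowhere dense in $\Sigma_0$, which bounds the
part of $\Delta_{d_0}$ where $f\ne0$.

The part where $f=0$ has dimension $\dim Y''+2$. It suffices to show that the
fibres of $\Sigma_0\to Y''$ have dimension at least three, and this follows
from $h^0(J^2(r+1))\ge3$. To see that inequality, use the notation of the proof
of Lemma~\ref{plane}. If $s\le\lceil r/2\rceil$, take the three quadratic
monomials in two independent sections of $J(\lceil r/2\rceil)$. Otherwise
$\ell^2(J:\ell)^2$ contains a nonzero form of degree $2+2(r-s)\le r$, and we
take its multiples. This proves the claim.

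The fibre of $\Delta_n$ over $(y,\ell)$ is $H^0((I_y:\ell^2)(n-2))$. Its
codimension in $P_{n-2}$ does not decrease with $n$. Therefore
\begin{align*}
\dim\Delta_d&\le\dim\Delta_{d_0}+\dim P_{d-2}-\dim P_{d_0-2}\\
&<\dim P_d-c''-2(d-d_0)\le\dim P_d-c.\qedhere
\end{align*}
\end{proof}

\begin{coro}
Let $S$ be a K3 surface whose Picard group is generated by the ample bundle
$L$, and let $\ua$ consist of topological types. If $\sum_p(m_p+1)^2\le L^2$,
then $T_{\ua}$ is enumerative for $L$.
\end{coro}
\begin{proof}
Such an $L$ is $k$-very ample whenever $L^2\ge4k$ \cite[Theorem 1.1]{Kn}. Apply
Theorem~\ref{main}(1).
\end{proof}

For large multiplicities this is asymptotically the whole range. Indeed, by the
genus formula, $|L|$ contains no curve of type $\ua$ unless
$\sum m_p(m_p-1)\le L^2+2$.

\section{Optimality of the ampleness conditions}\label{s4}

In this section we prove Theorem~\ref{sharp}. For parts (a) and (b), fix
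$y\in Y^0$ on the plane. Let $\Omega$ be the $N$-dimensional space of
distributions killed by $I_y$. Let $C_k\subset\Omega$ be the closed cone of
those of rank at most $k+1$.

\begin{lemm}\label{real}
If $k\ge1$ and $\dim C_k<c$, there is a surface with a $k$-very ample line
bundle $L$ such that a general $\PP^c\subset|L|$ contains infinitely many
curves of type $\ua$.
\end{lemm}
\begin{proof}
Choose a subspace $R\subset\Omega$ of codimension $c-1$ with $R\cap C_k=0$. Let
$\Gamma$ be the scheme defined by $\prod\fm_{p_i}^M$ with $M\gg0$, and let
$W\subset H^0(\cO_\Gamma)$ be the subspace on which $R$ vanishes. Then $W$
surjects onto every subscheme of $\Gamma$ of length at most $k+1$. In
particular it embeds $\Gamma$ in a projective space $\Pi$.

Put $\Pi$ linearly in $\PP^n$ with $n\gg0$. Let $S$ be a general complete
intersection of $n-2$ hypersurfaces of very large degree containing $\Gamma$,
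and let $L=\cO_S(1)$. As $\Gamma$ has embedding dimension two, $S$ is smooth.
It meets $\Pi$ only in the points of $\Gamma$, and $H^0(L)$ is the space of
linear forms.

Let $\zeta$ be a disjoint union of $k+1$ copies of
$\operatorname{Spec}\CC[x_1,x_2]/\fm^{k+1}$, and let $\rho$ be its length. We
claim that the linear forms vanishing on $\Pi$ surject onto every copy of
$\zeta$ in $S\setminus\Pi$. The embeddings $\zeta\to\PP^n\setminus\Pi$ are
parametrized by an open subset of $H^0(\cO_\zeta)^{n+1}$. Those violating the
claim have codimension at least $n-\dim\Pi-\rho+1$. Every embedding imposes
$(n-2)\rho$ independent conditions on the equations of $S$. So the dimension of
the variety of bad embeddings together with equations exceeds that of the space
of equations by at most $3\rho-(n-\dim\Pi-\rho+1)$. This is negative for
$n\gg0$, which proves the claim.

A subscheme of $S$ of length $k+1$ is the union of a subscheme of $\Gamma$ and
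a subscheme of such a copy of $\zeta$. Hence $L$ is $k$-very ample.

The subspace $H^0(I_yL)$ has codimension $c-1$ in $H^0(L)$. It surjects onto
$I_y/I_\Gamma$ and has no base point outside $\Gamma$. So its general member
has type $\ua$. A general $\PP^c$ meets it in a general pencil.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(a) and (b)]
The order of an ideal of $\CC\{x_1,x_2\}$ is the least order of its elements.
The ideals of colength $s$ and order $a$ form a family of dimension at most
$s-a$ \cite{Br,Ia}. So the distributions of rank $s$ at a fixed point whose
annihilator has order $a$ form a family of dimension at most $2s-a$. It follows
that $\dim C_k\le2k+1$, and Lemma~\ref{real} gives (a).

For (b), suppose that such a distribution is killed by $\fm^m$. Put
$N_m=\binom{m+1}2$ and $v_m=\lfloor(m+1)^2/4\rfloor$, so that
$N_m=2v_m-\lceil m/2\rceil$. Take $g$ of order $a$ in the annihilator.
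Lemma~\ref{rank}, applied to $(g)+\fm^{\lceil m/2\rceil}$ and
$\fm^{\lfloor m/2\rfloor}$, gives $s\le v_m-(\lceil m/2\rceil-a)$. Equivalently,
$2s-a\le s+N_m-v_m$. Summing over the $l$ points, we find
\[
\dim C_k\le k+1+N-v(\ua).
\]
This is less than $c=N-2l$ when $k\le v(\ua)-2l-2$.
\end{proof}

For part (c) we use curves containing the negative section. Their role in the
nodal case is discussed in \cite{KS}.

\begin{proof}[Proof of Theorem~\ref{sharp}(c)]
Take $\ua'$ empty. Each cluster is a chain of free multiple points, with
$j=\sum m_p$. If there are $n$ points in all the clusters together, then
$e:=e(\ua)=\sum m_p-n$ and $\dim Y=n+l$.

Let $E=\{\sigma=0\}$ be the $(-2)$-curve of $\mathbb F_2$ and $\Phi$ a fibre.
Put $H=\Phi+M(E+2\Phi)$ with $M\gg0$, and $L=dH$ with $d=e-1$. For
$0\le i\le Md$, the space $H^0(L-iE)$ surjects onto $H^0(\cO_E(d+2i))$.

It follows that $H^0(L-E)$ surjects onto every scheme of length at most $N+1$
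which meets $E$ in length at most $d+3$. Indeed, taking successive residual
schemes with respect to $E$ reduces this to a scheme disjoint from $E$. That
case holds because $|E+2\Phi|$ embeds the complement of $E$ and $M\gg0$.

Let $y\in Y$, and let $s$ be the length in which the ideal $J$ of \eqref{lim}
meets $E$. The ideal $(I_y:\sigma)$ contains $(J:\sigma)J\fa$, so it meets $E$
in length at most $(r-s)+s+a=d+1$. Hence it imposes independent conditions on
$L-E$, and $(I_y:\sigma)(L-E)$ is globally generated.

Take a general section $g$ of this sheaf, and put $f=\sigma g$. Let $\lambda$
be killed by $I_y+\Tj(f)$ and vanish on $H^0(L)$. Then $\sigma\lambda=0$ by the
independence just proved, and therefore $g\lambda=0$. So $\lambda$ is a
distribution on $E$ of rank at most $d+1$, and it must be zero. This property
of $f$ is open in $H^0(I_yL)$. By Lemma~\ref{dim}, $\dim\Sigma=h^0(L)-c$. Thus
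only finitely many pairs lie over a general $\PP^c$, and each contributes
positively to $d_{\ua}=wT_{\ua}$.

It remains to show that one of these pairs is not good. Consider the
$l$-dimensional family of $y\in Y^0$ whose clusters lie on $E$. Such an $I_y$
meets $E$ in length $e+n>d$, so every $f\in H^0(I_yL)$ has the form $\sigma g$.
These pairs form a family of dimension
\[
l+h^0(L)-(d+1)-(N-e-n)=h^0(L)-c.
\]
The family maps generically finitely to $H^0(L)$, because the $p_i$ are zeros
of $g|_E$, which is nonzero in general. So its image meets a general $\PP^c$.

None of these pairs is good. If $f$ is sharp, then $g$ meets $E$ at the $p_i$
with total multiplicity $\sum(m_p-1)=e$. But $(L-E)\cdot E=e+1$, so $f$ has a
further singular point. The number of curves of type $\ua$ in a general $\PP^c$
is therefore strictly smaller than $T_{\ua}$.
\end{proof}

\end{document}
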